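# Exact three-point functions and operator products in the $SL(N)$ WZW model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the three-point function of two generic primary fields and one semi-degenerate field in the $SL(N,\mathbf C)/SU(N)$ WZW model for every $N$. Two degenerate fields and the Weyl reflections give three functional equations. We solve them, and show that at irrational level the solution is unique up to the normalization of the fields. We then compute correlators of fields with definite weights, and all coefficients in the product of a holomorphic discrete series of $SU(1,N-1)$ with a scalar one. Inside a higher-rank version of the unitarity bound, these coefficients are non-zero exactly when the classical tensor product allows it.

## 1 Introduction

Conformal field theories with a non-compact current algebra are well understood in rank one. Teschner found the structure constants of the $H_3^+$ model [1]. Satoh computed its three-point functions for fields with definite weights, and proposed an OPE for the $SL(2,R)$ model which reproduces the classical tensor products [2]. Spectral flow was included in [3, 4, 5]. Very recently, the flowed sphere correlators have been reduced to unflowed ones for any number of fields [6, 7].

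All these results concern $\widehat{sl}(2)$. The models on $SL(N,\mathbf C)/SU(N)$ were introduced long ago [8], and their Knizhnik–Zamolodchikov (KZ) equations and conformal blocks have been studied [9, 10]. To our knowledge, their three-point functions have not been derived for any $N>2$. The closest work is that of Nawata [11]. He predicted the form of the two-point function, and of the three-point function with a semi-degenerate field, from one-loop determinants of gauge theories with a surface operator.

In section 2 we derive this three-point function within the conformal field theory, for all $N$. The result is (2.6). The method is the degenerate-field bootstrap of [1], which Fateev and Litvinov applied to Toda theory [12]. Two observations make it work here. With a suitable choice of flags, the KZ equation with a vector field has triangular residues, and these fix the normalization of its solutions. Also, the four-point function with a spectral flow field is elementary at every rank. We then extend the highest weight correlators of [2] to all $N$.

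In section 3 we turn to the OPE. We evaluate its discrete terms and determine which of them vanish. The non-vanishing of such terms was left unchecked in [2] even for $N=2$.

The derivation rests on the bootstrap assumptions listed in subsection 2.1, and we do not construct the model. Section 4 discusses what remains open. Formulas and two calculations are placed in the appendices.

## 2 Three-point functions

### 2.1 $SL(N,\mathbf C)/SU(N)$ WZW model

The left and right currents generate $\widehat{sl}(N)$ at level $-k$, and we put $b^{-2}=k-N>0$. Let $\epsilon_1,\dots,\epsilon_N$ be the weights of $\mathbf C^N$, and $\rho$ the Weyl vector. For a weight $\lambda$ with Dynkin labels $\lambda_a$, we write

$$p=\lambda+\rho,\qquad p_a=(p,\epsilon_a),\qquad p_{ac}=p_a-p_c .$$

Thus $\sum_a p_a=0$ and $p_{a,a+1}=\lambda_a+1$. The conformal weight is $h_\lambda=-b^2(p^2-\rho^2)/2$.

A primary field $\Phi_\lambda(F)$ depends on a flag $F$, given by the multivectors $F^a=g_1\wedge\dots\wedge g_a$ of a frame $g\in SL(N,\mathbf C)$. It has degree $(\lambda_a,\lambda_a)$ in $(F^a,\bar F^a)$. Classically it is $\prod_a\|F^a\|^{2\lambda_a}$, where the hermitian norm is the field of the sigma model.

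The *semi-degenerate* field $\Phi_\kappa(v)$ has weight $\kappa\epsilon_1$ and depends only on $v=F^1$. The generator $E_{ac}$ acts on each vector $v$ as $D_{ac}=v_c\,\partial/\partial v_a$. For $N=2$ every field is semi-degenerate, with $\kappa=2j$.

We place $\Phi_\lambda$, $\Phi_\kappa$, $\Phi_\mu$ at $0,1,\infty$, and set

$$q=\mu+\rho,\qquad r_a=-q_{N+1-a},\qquad n_{ac}=\frac\kappa N-p_a+r_c,\qquad n_a=n_{aa}.$$

Note that $\sum_a n_a=\kappa$. Two flags and a line in general position form one orbit of the group. Homogeneity therefore gives

$$\big\langle\Phi_\lambda(F)\Phi_\kappa(v)\Phi_\mu(F')\big\rangle=C(\lambda,\kappa,\mu)\prod_{a=1}^{N-1}\big|F^a\wedge F'^{N-a}\big|^{-2-2n_{a,a+1}}\prod_{a=1}^{N}\big|F^{a-1}\wedge v\wedge F'^{N-a}\big|^{2n_a},\tag{2.1}$$

with $C$ symmetric in $\lambda$ and $\mu$. For the flags $F_0^a=e_1\wedge\dots\wedge e_a$ and $F_0'^a=e_N\wedge\dots\wedge e_{N+1-a}$, this is $C\prod_a|v_a|^{2n_a}$.

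It is convenient to extend the indices by $p_{a+N}=p_a+b^{-2}$, and likewise for $q$ and $r$. The rotation $\sigma$ of the affine Dynkin diagram then acts as

$$(\sigma p)_a=p_{a-1}+\frac1{Nb^2}.\tag{2.2}$$

The reflection $\tau_a$ exchanges $p_a$ and $p_{a+1}$. We write $\sigma\lambda$ and $\tau_a\lambda$ for the corresponding weights.

We make the following assumptions. For $N=2$ they are familiar properties of the $H_3^+$ model [1, 3].

**(1)** Correlators obey the Ward identities and the KZ equations, and their short-distance limits are given by the OPE. The function $C$ and the coefficients $\gamma_i,\chi,R_a$ below are meromorphic and not identically zero.

**(2)** There is a degenerate field $\Phi_1(u)$, with $\kappa=1$, bilinear in $u$ and $\bar u$. Its product with $\Phi_\lambda$ contains only the families of $\Phi_{\lambda+\epsilon_i}$. We denote by $\gamma_i(\lambda)$ the coefficient of $|u_i|^2\Phi_{\lambda+\epsilon_i}(F_0)$ in $\Phi_1(u)\Phi_\lambda(F_0)$.

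**(3)** There is a degenerate field $\Xi(u)$, with $\kappa=-k$, which is the spectral flow of the identity. Its null vectors decouple:

$$X_{-1}\Xi(u)=0\qquad\text{for}\quad X_{ac}=u_a\xi_c,\quad \sum_c u_c\xi_c=0 .\tag{2.3}$$

It acts on a generic field by spectral flow. With $F_u^a=u\wedge F^{a-1}$,

$$\Xi(u,z)\Phi_\lambda(F,0)\sim\chi(\lambda)\,|z|^{2(h_{\sigma\lambda}-h_\lambda-h_\Xi)}\,|u\wedge F^{N-1}|^{2\lambda_{N-1}}\,\Phi_{\sigma\lambda}(F_u,0).\tag{2.4}$$

**(4)** Weights related by a reflection describe the same field:

$$\Phi_{\tau_a\lambda}(F)=R_a(\lambda)\int d^2t\;\Phi_\lambda(F_t).\tag{2.5}$$

Here $F_t$ is obtained by replacing $(g_a,g_{a+1})$ with $(g_{a+1}+tg_a,-g_a)$, and the integral is defined by analytic continuation.

The functions $\gamma_i$, $\chi$ and $R_a$ are not assumed to be known.

### 2.2 Structure constant

Let $\theta_{ac}=1$ for $a<c$, and $\theta_{ac}=0$ otherwise. With the function $\Upsilon$ of appendix A, put $U(p)=\prod_{a<c}\Upsilon(b-bp_{ac})$ and

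$$\boxed{\;D(\lambda,\kappa,\mu)=b^{-\frac{N(N-1)}2-2b^2(\rho,\,p+q+\kappa\epsilon_1)}\;\frac{[b\Upsilon(b)]^{N-1}\,\Upsilon(-b\kappa)\,U(p)\,U(q)}{\prod_{a,c=1}^N\Upsilon\big(b^{-1}\theta_{ac}-b\,n_{ac}\big)}\;}\tag{2.6}$$

This is symmetric in $\lambda$ and $\mu$, since their exchange sends $n_{ac}$ to $n_{N+1-c,N+1-a}$. Our main result is the following.

> *Assumptions (1)–(4) imply the functional equations (2.11), (2.14) and (2.15) below. The function $D$ solves all three. If $k$ is irrational, every solution is of the form*
> $$C(\lambda,\kappa,\mu)=f(\lambda)f(\mu)\tilde f(\kappa)\,D(\lambda,\kappa,\mu).$$

The factors $f$ and $\tilde f$ are the normalizations of the fields, so we may take $C=D$. Rational $k$ is covered if $C$ depends continuously on $k$.

For $N=2$, put $(\lambda,\kappa,\mu)=(2j_1,2j_2,2j_3)$ and $j_{12}=j_1+j_2-j_3$, etc. Then

$$n_{11}=j_{23},\qquad n_{22}=j_{12},\qquad n_{12}=-1-j_{13},\qquad n_{21}=\textstyle\sum j_a+1 .$$

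Teschner's constant, as written in [2], equals $\frac{\pi b^2}2[\Delta(b^2)/k]^{\sum j_a+1}D$, where $\Delta(x)=\Gamma(x)/\Gamma(1-x)$. For general $N$, the denominator of (2.6) has the shape of the Toda formula [12], with $N(N-1)/2$ of its arguments shifted by $b^{-1}$.

### 2.3 Vector field

Insert a semi-degenerate field of weight $\kappa_0\epsilon_1$ and argument $u$ at the point $z$. Call the four-point function $G$, and take $F=F_0$, $F'=F_0'$. We display only the holomorphic dependence.

The field at $0$ is annihilated by $D_{ac}$ with $a<c$, and the field at $\infty$ by $D_{ac}$ with $a>c$. The global Ward identity therefore gives

$$D^F_{ac}G=-(D^u_{ac}+D^v_{ac})G\qquad(a>c).\tag{2.7}$$

It also says that $G$ has total degree $w_a=(\kappa+\kappa_0)/N-p_a+r_a$ in $(u_a,v_a)$. The KZ equation becomes

$$\partial_zG=-b^2\Big(\frac{\Omega_0}z+\frac{\Omega_1}{z-1}\Big)G,\tag{2.8}$$

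$$\Omega_0=\sum_a(\lambda,\epsilon_a)D^u_{aa}-\sum_{a>c}D^u_{ca}(D^u_{ac}+D^v_{ac}),\qquad\Omega_1=\sum_{a,c}D^u_{ac}D^v_{ca}-\frac{\kappa\kappa_0}N .$$

Now let $\kappa_0=1$. Then $G$ is a combination of the $N$ functions $\phi_i=(u_i/v_i)\prod_av_a^{w_a}$, and

$$\Omega_0\phi_i=\Big(p_i-\frac{N-1}2\Big)\phi_i-\sum_{a>i}w_a\phi_a,\qquad\Omega_1\phi_i=\sum_aw_a\phi_a-\Big(1+\frac\kappa N\Big)\phi_i .$$

Write $G=(-z)^{b^2(N-1)/2}(1-z)^{b^2(1+\kappa/N)}\sum_aY_a\phi_a$. With $\alpha_a=-b^2p_a$ and $\beta_a=-b^2\big(r_a+\frac{\kappa+1}N\big)$, we obtain

$$z\partial_zY_a=\alpha_aY_a+(\beta_a-\alpha_a)\Big[\frac z{z-1}\sum_iY_i-\sum_{i<a}Y_i\Big].\tag{2.9}$$

The channel $\lambda+\epsilon_i$ is the solution with exponent $\alpha_i$ at $z=0$. Its leading term has $Y_a=0$ for $a<i$, as expected, since $\lambda+\epsilon_a$ exceeds the highest weight of the channel. The component $Y_i$ multiplies the highest weight field itself. If we normalize it by $Y_i\sim(-z)^{\alpha_i}$, this block enters the correlator with the coefficient $\gamma_i(\lambda)C(\lambda+\epsilon_i,\kappa,\mu)$.

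In the same way, the solution at infinity with $Y_j\sim(-z)^{\beta_j}$ has $Y_a=0$ for $a>j$ at leading order. It enters with the coefficient $\gamma_{j'}(\mu)C(\lambda,\kappa,\mu+\epsilon_{j'})$, where $j'=N+1-j$.

By assumption (2), the correlator is diagonal in both bases. In appendix B we show that this fixes all $2N$ coefficients up to a common factor. With $n'_{ac}=n_{ac}+1/N$, those at $z=0$ are proportional to

$$X_i(\lambda,\kappa,\mu)=\frac{\prod_{c\ne i}\Delta(\theta_{ic}+b^2p_{ic})}{\prod_c\Delta(\theta_{ic}-b^2n'_{ic})},\tag{2.10}$$

and those at infinity to $X_{j'}(\mu,\kappa,\lambda)$. Hence, for all $i$ and $j$,

$$\frac{\gamma_i(\lambda)\,C(\lambda+\epsilon_i,\kappa,\mu)}{X_i(\lambda,\kappa,\mu)}=\frac{\gamma_j(\mu)\,C(\lambda,\kappa,\mu+\epsilon_j)}{X_j(\mu,\kappa,\lambda)} .\tag{2.11}$$

### 2.4 Spectral flow field

Next let $\kappa_0=-k$. The null vector (2.3) gives

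$$\Big(\frac{D^F_X}z+\frac{D^v_X}{z-1}\Big)G=0,\qquad D_X=\sum_{a,c} X_{ac}D_{ac}.$$

Put $t_a=v_a/u_a$ and $G=\prod_au_a^{w_a}\,\tilde G(t,z)$, so that $\tilde G$ has degree $\kappa$ in $t$. Using (2.7), the equation reads $\sum_cu_c\xi_cH_c\tilde G=0$, where $\partial_a=\partial/\partial t_a$ and

$$H_c=(\lambda,\epsilon_c)-\sum_{a>c}\big[w_a+(t_c-t_a)\partial_a\big]+\frac z{z-1}\,t_c\sum_a\partial_a .$$

The only constraint on $\xi$ is $\sum_c u_c\xi_c=0$. Thus $(H_c-H_{c+1})\tilde G=0$ for $c<N$, that is,

$$L_cV_c\,\tilde G=\eta_c\,\tilde G,\qquad L_c=t_c-t_{c+1},\qquad V_c=\frac z{z-1}\sum_a\partial_a-\sum_{a>c}\partial_a,\tag{2.12}$$

with $\eta_c=w_{c+1}-\lambda_c=n_{c,c+1}-1/(Nb^2)$.

Define also $L_N=zt_N-t_1$. For $z\neq1$ the $L_c$ are coordinates on $t$-space, and $V_cL_{c'}=\delta_{cc'}$. Together with homogeneity, (2.12) gives

$$\tilde G=\tilde G_0(z)\prod_{c=1}^NL_c^{\eta_c},\qquad\eta_N=\kappa-\sum_{c<N}\eta_c=n_{N,N+1}-\frac1{Nb^2}.$$

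Substituting this in (2.8) expresses $\tilde G_0'/\tilde G_0$ as a rational function of $z$ which vanishes at infinity. It has at most simple poles at $0$ and $1$, and possibly a pole at $z=t_1/t_N$. The last one is absent because $\tilde G_0$ does not depend on $t$. The full correlator is therefore

$$\mathcal N\,|z|^{2A_0}|1-z|^{2A_1}\prod_a|u_a|^{2w_a}\prod_{c=1}^N|L_c|^{2\eta_c},\tag{2.13}$$

with constants $\mathcal N$, $A_0$, $A_1$.

We compare the limit $z\to0$, where $L_N\to-t_1$, with (2.4) and (2.1). For $F=F_0$ we have, up to signs,

$$F_u^a\wedge F_0'^{N-a}=u_a,\qquad v\wedge F_0'^{N-1}=u_1t_1,\qquad F_u^{a-1}\wedge v\wedge F_0'^{N-a}=u_{a-1}u_aL_{a-1}\quad(a\ge2).$$

By (2.2), the exponents $n_a$ for the weight $\sigma\lambda$ are $\eta_N,\eta_1,\dots,\eta_{N-1}$. The powers of $u_a$ are $\mu_{N-a}+\eta_a=w_a$ for $a<N$, and $\lambda_{N-1}+\eta_{N-1}=w_N$ for $a=N$. The limit thus has exactly the form required by (2.4), and $\mathcal N=\chi(\lambda)C(\sigma\lambda,\kappa,\mu)$.

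The limit $z\to\infty$, where $L_N\to zt_N$, is the same calculation with the indices reversed and $\lambda\leftrightarrow\mu$. We conclude that

$$\chi(\lambda)\,C(\sigma\lambda,\kappa,\mu)=\chi(\mu)\,C(\lambda,\kappa,\sigma\mu).\tag{2.14}$$

For $N=2$ this is the known relation under $j\to-k/2-j$ [3, 13].

### 2.5 Reflections

Insert (2.5) in (2.1) with $F=F_0$ and $F'=F_0'$. Only two factors depend on $t$, and (A.2) gives

$$\int d^2t\,|t|^{-2-2n_{a,a+1}}|tv_{a+1}-v_a|^{2n_{a+1}}=\pi\Delta(-p_{a,a+1})\frac{\Delta(-n_{a,a+1})}{\Delta(-n_{a+1})}\,|v_a|^{2p_{a,a+1}}|v_{a+1}|^{2n_{a,a+1}} .$$

The resulting powers of $v$ are those of the weight $\tau_a\lambda$. Hence

$$C(\tau_a\lambda,\kappa,\mu)=\pi R_a(\lambda)\Delta(-p_{a,a+1})\,\frac{\Delta(-n_{a,a+1})}{\Delta(-n_{a+1})}\;C(\lambda,\kappa,\mu).\tag{2.15}$$

### 2.6 Solving the equations

We first check that $D$ is a solution.

*Equation (2.11).* Let $D'$ be (2.6) with $n_{ac}$ replaced by $n'_{ac}$ in the denominator. It is symmetric in $\lambda$ and $\mu$. The shift $\lambda\to\lambda+\epsilon_i$ sends $n_{ac}$ to $n'_{ac}-\delta_{ai}$. By (A.1), $D(\lambda+\epsilon_i,\kappa,\mu)/D'$ is the product of

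$$b^{-b^2(N+1-2i)},\qquad b^{\,N-2i-2b^2(\kappa+1-Np_i)}\prod_c\Delta(\theta_{ic}-b^2n'_{ic})^{-1},$$

and

$$\frac{U(p+\epsilon_i)}{U(p)}=b^{\,2i-N-1-2b^2(i-1+Np_i)}\prod_{c<i}\Delta(b^2-b^2p_{ci})\prod_{c>i}\Delta(1+b^2p_{ic}).$$

Choose

$$\gamma_i(\lambda)=\prod_{c<i}\frac{\Delta(-b^2p_{ci})}{\Delta(b^2-b^2p_{ci})}.\tag{2.16}$$

Both sides of (2.11) are then equal to $b^{-1-b^2(2\kappa+N+1)}D'$.

*Equation (2.14).* With the extended indices, $n_{a+N,c+N}=n_{ac}$. The denominator of (2.6) is the product of $\Upsilon(-bn_{ac})$ over the pairs with $0\le a-c\le N-1$, taken modulo this simultaneous shift. Applying $\sigma$ to either $\lambda$ or $\mu$ turns it into the same product,

$$\prod_{-1\le a-c\le N-2}\Upsilon\Big(\frac1{Nb}-bn_{ac}\Big).$$

The rest of $D$ is a product of functions of one weight each, and its change is absorbed in $\chi$.

*Equation (2.15).* The reflection exchanges the rows $a$ and $a+1$ of the denominator. This has an effect only in the column $c=a+1$. By (A.1), it multiplies $D$ by

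$$b^{2p_{a,a+1}}\,\frac{\Delta(-n_{a,a+1})}{\Delta(-n_{a+1})} .$$

The numerator changes by a function of $\lambda$, which is absorbed in $R_a$.

We now prove uniqueness. Let $C$ be any solution, with its own $\gamma_i,\chi,R_a$, and put $\varrho=C/D$. Let $\mathcal S$ be the group of invertible affine maps $g$ for which $\varrho(g\lambda,\kappa,\mu)/\varrho(\lambda,\kappa,\mu)$ is independent of $\kappa$ and $\mu$.

Comparing (2.11) for two values of $i$ shows that $\mathcal S$ contains the translations by all roots. By (2.15) it contains the Weyl group. Equation (2.14) gives

$$\varrho(\sigma\lambda,\kappa,\mu)=\hat\chi(\lambda)\hat\chi(\mu)^{-1}\varrho(\lambda,\kappa,\sigma\mu)$$

for some function $\hat\chi$. For $g\in\mathcal S$ it follows that

$$\frac{\varrho(\sigma g\lambda,\kappa,\mu)}{\varrho(\sigma\lambda,\kappa,\mu)}=\frac{\hat\chi(g\lambda)}{\hat\chi(\lambda)}\,\frac{\varrho(g\lambda,\kappa,\sigma\mu)}{\varrho(\lambda,\kappa,\sigma\mu)},$$

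so that $\sigma g\sigma^{-1}\in\mathcal S$. In particular $\mathcal S$ contains

$$\sigma\tau_{N-1}\sigma^{-1}:\quad(p_1,p_N)\mapsto(p_N-b^{-2},\;p_1+b^{-2}).$$

Composing this with the exchange of $p_1$ and $p_N$ gives the translation by $b^{-2}$ times a root. The Weyl group then gives this translation for every root.

Fix generic $\kappa_*$ and $\mu_*$. The meromorphic function $\varrho(\lambda,\kappa,\mu)/\varrho(\lambda,\kappa_*,\mu_*)$ of $\lambda$ has the periods $(\mathbf Z+b^{-2}\mathbf Z)\alpha$ for each root $\alpha$. For irrational $k$ these accumulate at zero, so the function is constant along every root, and hence constant.

Thus $\varrho$ is a function $f(\lambda)$ times a function of $(\kappa,\mu)$. Symmetry in $\lambda$ and $\mu$ gives $\varrho=f(\lambda)f(\mu)\tilde f(\kappa)$. This completes the derivation.

### 2.7 Fields with definite weights

Let $x$ be a lower triangular matrix with unit diagonal, let $F(x)$ be the flag of the frame $x^{-1}$, and put $v_1=1$. We write $[y]^m=y^m\bar y^{\bar m}$ with $m-\bar m\in\mathbf Z$, and extend $\Delta$ by $\Delta(m)=\Gamma(m)/\Gamma(1-\bar m)$. Define

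$$\Phi^\lambda_m=\int\prod_{a>c}d^2x_{ac}\,[x_{ac}]^{m_{ac}-1}\,\Phi_\lambda(F(x)),\qquad\Phi^\kappa_{\tilde m}=\int\prod_{a\ge2}d^2v_a\,[v_a]^{\tilde m_a-1}\,\Phi_\kappa(v).$$

Their left weights are $\lambda+\sum m_{ac}(\epsilon_c-\epsilon_a)$ and $\kappa\epsilon_1+\sum\tilde m_a(\epsilon_1-\epsilon_a)$. For $N=2$ they are the fields $\Phi^j_{m\bar m}$ of [2], up to a sign and a relabeling. By (2.1), any three-point function of such moments is $D$ times an integral which does not depend on $k$.

We evaluate this integral when the third field is the extremal vector $\Phi_\mu(F_0')$. Since $x$ fixes $F_0'$, the kernel in (2.1) is

$$\prod_a\Big|v_a+\sum_{c<a}x_{ac}v_c\Big|^{2n_a}.$$

Substitute $x_{ac}=-\xi_{ac}v_a/v_c$. The rows of $\xi$ decouple, and each is integrated by repeated use of (A.2). With $\int d^2y\,[y]^{m-1}=(2\pi)^2\delta^2(m)$, we find

$$\big\langle\Phi^\lambda_m\Phi^\kappa_{\tilde m}\Phi_\mu(F'_0)\big\rangle=D\,W\prod_{a=2}^N(2\pi)^2\delta^2\Big(\tilde m_a+n_a+\sum_{c<a}m_{ac}-\sum_{c>a}m_{ca}\Big),\tag{2.17}$$

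$$W=\prod_{a=2}^N\frac{\Delta(1+n_a)}{\Delta\big(1+n_a+\sum_{c<a}m_{ac}\big)}\prod_{c<a}(-)^{m_{ac}-\bar m_{ac}}\,\pi\Delta(m_{ac}).$$

For $N=2$ this is the function $W_1^0$ of [2], after reflecting the extremal field.

The other vectors in the representation of $\Phi_\mu(F_0')$ follow from the Ward identity. The generators are polynomial differential operators in $x$ and $v$, so they shift $m$ and $\tilde m$ by integers. All these correlators are therefore finite sums of (2.17).

## 3 Operator product expansion

### 3.1 Preliminary

The two-point function is obtained from (2.6) as $\kappa\to0^-$, where $\Phi_\kappa$ becomes the identity. Take $p$ and $r$ imaginary and generic, with $r$ near $p$, and put $r_a-p_a=iy_a$. The factors with $a=c$ give

$$\frac{[b\Upsilon(b)]^{N-1}\Upsilon(-b\kappa)}{\prod_a\Upsilon(-bn_a)}\simeq\frac{-\kappa}{\prod_a(-\kappa/N-iy_a)}\;\longrightarrow\;\prod_{a=2}^N2\pi\delta(y_a).$$

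The limit follows by writing each denominator as a Laplace integral and using $\sum_a y_a=0$. By (A.1), the remaining factors at $r=p$ give the coefficient

$$B(\lambda)=\prod_{a<c}\Delta(-b^2p_{ac}).\tag{3.1}$$

As in [2], the coefficient $Q$ of $\Phi_\nu$ in $\Phi_\kappa\Phi_\lambda$ is the three-point function divided by the two-point function. Thus $\mu$ is conjugate to $\nu$, so that $r=\nu+\rho$ and $\nu=\lambda+\sum_a n_a\epsilon_a$. Using $n_{ac}=n_c-p_{ac}=n_a-r_{ac}$, we obtain

$$Q=b^{-2b^2\sum_j(j-1)n_j}\,\frac{[b\Upsilon(b)]^{N-1}\Upsilon(-b\kappa)}{\prod_a\Upsilon(-bn_a)}\prod_{i<j}\frac{\Upsilon(b-bp_{ij})\,\Upsilon(-br_{ij})}{\Upsilon(b-bp_{ij}+bn_j)\,\Upsilon(-br_{ij}-bn_j)} .\tag{3.2}$$

Consider two highest weight representations, generated by $\Phi_\lambda(F_0)$ and by the Taylor coefficients of $\Phi_\kappa(v)$ at $v=e_1$. The field $\Phi_\nu(F_0)$ comes with the factor $\prod_a|v_a|^{2n_a}$. Conservation of the weights therefore requires $n_2,\dots,n_N\in\mathbf Z_{\ge0}$, and $Q$ has poles at these points.

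We adopt the prescription of [1, 2], in which the coefficient of a discrete term is the residue:

$$K_n=\prod_{j=2}^N\big(-\mathrm{Res}_{n_j}\big)\,Q .$$

The residue is taken at generic $\lambda$ and $\kappa$, which are specialized afterwards.

### 3.2 Discrete terms and their classical limit

Put $M=n_2+\dots+n_N$, so that $n_1=\kappa-M$. The calculation in appendix C gives

$$K_n=\prod_{l=0}^{M-1}\frac1{\Delta(b^2(l-\kappa))}\;\prod_{j=2}^N\prod_{l=1}^{n_j}\Big[\Delta(-b^2l)\prod_{i<j}\frac{\Delta(-b^2(r_{ij}+l))}{\Delta(b^2(l-p_{ij}))}\Big].\tag{3.3}$$

Chiral products of a similar kind occur in the $A_n$ Selberg integral [14].

The leading coefficient is $K_0=1$, as for a classical product of highest weight vectors. For $\kappa\in\mathbf Z_{\ge0}$ the sum stops at $M=\kappa$. For $\kappa=1$, (3.3) reproduces (2.16). The degenerate OPE coefficients computed from $D$ are thus the same ones which make its four-point function crossing symmetric.

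To separate the dependence on the level, write

$$\Delta(-b^2x)=-\frac{\mathcal G(x)}{b^2x},\qquad\mathcal G(x)=\frac{\Gamma(1-b^2x)}{\Gamma(1+b^2x)} .$$

Then

$$K_n=K_n^{\rm cl}\;\prod_{l=0}^{M-1}\frac1{\mathcal G(\kappa-l)}\;\prod_{j=2}^N\prod_{l=1}^{n_j}\Big[\mathcal G(l)\prod_{i<j}\frac{\mathcal G(r_{ij}+l)}{\mathcal G(p_{ij}-l)}\Big],\tag{3.4}$$

$$K_n^{\rm cl}=\frac{\kappa(\kappa-1)\cdots(\kappa-M+1)}{n_2!\cdots n_N!}\prod_{i<j}\prod_{l=1}^{n_j}\frac{p_{ij}-l}{r_{ij}+l}.\tag{3.5}$$

As $k\to\infty$, $\mathcal G\to1$ and $K_n\to K_n^{\rm cl}$.

For finite-dimensional representations, (3.5) can be compared with squared Clebsch–Gordan coefficients. For $N=2$ and $\kappa=n_2=1$ it gives $2j/(2j+1)$, the value for $j\otimes\frac12\to j-\frac12$.

For a check in rank two, take $N=3$, $\lambda$ the adjoint, $\kappa=2$ and $n_2=n_3=1$. Then (3.5) gives $1/4$. Directly, the relevant component of $v\otimes v$ has squared norm $2|v_2v_3|^2$. The squared coefficient for $\mathbf 8\otimes\mathbf 6\to\bar{\mathbf 3}$ is $\frac38\cdot\frac13$, by the symmetry relating it to $\mathbf 6\otimes\mathbf 3\to\mathbf 8$. The product is again $1/4$.

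### 3.3 Holomorphic discrete series at finite level

We now continue the weights to those of the universal cover of $SU(1,N-1)$. The weight $\lambda$ belongs to the holomorphic discrete series if

$$\lambda_2,\dots,\lambda_{N-1}\in\mathbf Z_{\ge0},\qquad p_{1N}<0 .$$

The field $\Phi_\kappa$ with $\kappa<0$ gives a scalar holomorphic representation.

The classical tensor product is obtained by multiplying the extremal $U(N-1)$ representation of $\lambda$ by the symmetric tensors [15]. By the Pieri rule, it contains $\nu$ once if

$$n_j\le\lambda_{j-1}\qquad(3\le j\le N),\tag{3.6}$$

and does not contain it otherwise. At finite level we have the following statement.

> *Let $\lambda$ and $\kappa$ be as above. Let $n_2,\dots,n_N\in\mathbf Z_{\ge0}$, and suppose that $\nu_2,\dots,\nu_{N-1}\ge0$ and*
> $$-r_{12}<k-N.\tag{3.7}$$
> *Then $K_n$ is $K^{\rm cl}_n$ times a finite positive number. It is non-zero if and only if (3.6) holds, and its sign is then $(-)^M$.*

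To prove this, put $P=-p_{12}$. Since $p_{1N}<0$ and $p_{ij}>0$ for $2\le i<j$, we have $|p_{ij}|\le P$ for all $i<j$. Condition (3.7) reads

$$P-\kappa+M+n_2<b^{-2}.$$

The numbers $\kappa-l$, $l$ and $p_{ij}-l$ in (3.4) are therefore smaller than $b^{-2}$ in modulus. So is $r_{ij}+l=p_{ij}+n_i-(n_j-l)$ for $i\ge2$. For $i=1$ we have

$$r_{12}\le r_{1j}<r_{1j}+l\le p_{1j}+\kappa-M<0 .$$

Thus every argument of $\mathcal G$ satisfies $|x|<b^{-2}$, where $\mathcal G$ is finite and positive.

In (3.5), the factors with $i=1$ are ratios of negative numbers. For $i\ge2$ the denominators are positive, and a numerator vanishes if and only if $n_j\ge p_{ij}$. The smallest such $p_{ij}$ is $p_{j-1,j}=\lambda_{j-1}+1$, which gives (3.6). The sign comes from the factors containing $\kappa$. This proves the statement.

The boundary of (3.7) is the first zero of the two-point coefficient $B(\nu)$ in (3.1). For $N=2$, (3.7) is the unitarity bound $j>-(k-1)/2$ of [16]. In that case, every term within the bound in the OPE of two discrete series of the same type proposed in [2] is indeed present.

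## 4 Discussion

We have derived the three-point function (2.6) for every $N$, and shown that the bootstrap equations determine it up to normalization. It gave the two-point function (3.1), the correlators (2.17) and the OPE coefficients (3.3). The case with $\kappa\epsilon_1$ replaced by its conjugate follows by charge conjugation.

Several problems remain. With three generic fields and $N>2$, the group has no open orbit on the three flags. The correlator then contains an unknown function, and our method does not apply. When none of the fields is in a highest weight representation, we have not reduced the level-independent integral of subsection 2.7 to hypergeometric series, as [2] did for $N=2$. Crossing symmetry has been imposed and verified only with a degenerate field.

Finally, we have made no claim about the OPE beyond (3.7). Experience in rank one [3, 4] suggests that spectrally flowed representations take over there. The elementary correlator (2.13) should be a useful starting point for including them.

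## A Useful formulas

The function $\Upsilon$ [17] is entire. It obeys $\Upsilon(x)=\Upsilon(b+b^{-1}-x)$, $\Upsilon(0)=0$, $\Upsilon'(0)=\Upsilon(b)$, and

$$\Upsilon(x+b)=\Delta(bx)\,b^{1-2bx}\,\Upsilon(x),\qquad\Upsilon(x+b^{-1})=\Delta(x/b)\,b^{2x/b-1}\,\Upsilon(x).\tag{A.1}$$

With $d^2t=d\,\mathrm{Re}\,t\;d\,\mathrm{Im}\,t$, the complex beta integral is

$$\int d^2t\,[t]^{m-1}[1-t]^{m'-1}=\pi\frac{\Delta(m)\Delta(m')}{\Delta(m+m')} .\tag{A.2}$$

For scalar arguments, $\Delta(x)\Delta(1-x)=1$ and $\Delta(1+x)=-x^2\Delta(x)$. With $s(x)=\sin\pi x$, we also have $s(x)\Gamma(x)^2=\pi\Delta(x)$.

## B Connection problem

The parameters are generic in this appendix. Put $\vartheta=z\partial_z$ and

$$y_a=\sum_{i\le a}Y_i-\frac z{z-1}\sum_iY_i\qquad(0\le a\le N).$$

Then (2.9) becomes

$$(\vartheta-\alpha_a)y_a=(\vartheta-\beta_a)y_{a-1},\qquad y_0=zy_N.\tag{B.1}$$

Hence $y_N$ solves the hypergeometric equation

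$$\prod_c(\vartheta-\alpha_c)\,y_N=z\prod_c(\vartheta+1-\beta_c)\,y_N .$$

Let $f_i\sim(-z)^{\alpha_i}$ and $\tilde f_j\sim(-z)^{\beta_j-1}$ be its solutions at $0$ and $\infty$. The connection formula for ${}_NF_{N-1}$ [18] is

$$f_i=\sum_j\frac{\pi A_i\tilde A_j}{s(\beta_j-\alpha_i)}\tilde f_j,\qquad A_i=\frac{\prod_{c\ne i}\Gamma(1+\alpha_i-\alpha_c)}{\prod_c\Gamma(1+\alpha_i-\beta_c)},\qquad\tilde A_j=\frac{\prod_{c\ne j}\Gamma(\beta_j-\beta_c)}{\prod_c\Gamma(\beta_j-\alpha_c)} .$$

The combination $\sum_ix_iA_i^{-2}f_i(z)f_i(\bar z)$ is diagonal at infinity if and only if

$$\sum_i\frac{x_i}{s(\beta_j-\alpha_i)\,s(\beta_l-\alpha_i)}=0\qquad(j\ne l).$$

This says that $\psi(t)=\sum_ix_i\cot\pi(t-\alpha_i)$ takes one value $\psi_0$ at all the $\beta_j$. Now $\psi$ is a rational function of $e^{2\pi it}$ of degree at most $N$. The condition therefore holds exactly when $\psi-\psi_0$ is a multiple of $\prod_cs(t-\beta_c)/s(t-\alpha_c)$.

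The solution is thus unique up to scale. Taking the residues at $\alpha_i$ and the derivatives at $\beta_j$, we find

$$x_i=\frac{\prod_cs(\beta_c-\alpha_i)}{\prod_{c\ne i}s(\alpha_c-\alpha_i)},\qquad\sum_i\frac{x_i}{s(\beta_j-\alpha_i)^2}=\frac{\prod_{c\ne j}s(\beta_j-\beta_c)}{\prod_cs(\beta_j-\alpha_c)} .$$

It follows that

$$\sum_i\frac{\prod_{c\ne i}\Delta(\alpha_c-\alpha_i)}{\prod_c\Delta(\beta_c-\alpha_i)}f_i(z)f_i(\bar z)=\sum_j\frac{\prod_{c\ne j}\Delta(\beta_j-\beta_c)}{\prod_c\Delta(\beta_j-\alpha_c)}\tilde f_j(z)\tilde f_j(\bar z).\tag{B.2}$$

It remains to pass to the blocks normalized in subsection 2.3. At $z=0$ the leading coefficients are $y_a=0$ for $a<i$, and $y_i=1$. At infinity they are $y_a=0$ for $a\ge j$, and $y_{j-1}=-1$. Iterating (B.1), we see that these blocks have

$$y_N=f_i\prod_{c>i}\frac{\beta_c-\alpha_i}{\alpha_c-\alpha_i},\qquad y_N=\tilde f_j\prod_{c<j}\frac{\beta_j-\alpha_c}{\beta_j-\beta_c},$$

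respectively. We divide the coefficients in (B.2) by the squares of these factors. By $\Delta(1+x)=-x^2\Delta(x)$, this raises the corresponding arguments of $\Delta$ by one.

Since $\alpha_c-\alpha_i=b^2p_{ic}$ and $\beta_c-\alpha_i=-b^2n'_{ic}$, the left-hand side gives (2.10). The right-hand side gives

$$\frac{\prod_{a\ne j}\Delta(\theta_{aj}+b^2r_{aj})}{\prod_a\Delta(\theta_{aj}-b^2n'_{aj})}=X_{N+1-j}(\mu,\kappa,\lambda).$$

## C Residues of $Q$

For integers $n_j\ge0$ with $j\geq2$, repeated use of (A.1) gives

$$\frac{\Upsilon(-b\kappa)}{\Upsilon(-bn_1)}=\prod_{l=0}^{M-1}\frac{b^{-1+2b^2(l-\kappa)}}{\Delta(b^2(l-\kappa))},\qquad-\mathrm{Res}_{n=n_j}\frac{b\Upsilon(b)}{\Upsilon(-bn)}=\prod_{l=1}^{n_j}b^{1+2b^2l}\Delta(-b^2l),$$

$$\frac{\Upsilon(b-bp_{ij})\Upsilon(-br_{ij})}{\Upsilon(b-bp_{ij}+bn_j)\Upsilon(-br_{ij}-bn_j)}=\prod_{l=1}^{n_j}b^{2b^2(2l+r_{ij}-p_{ij})}\frac{\Delta(-b^2(r_{ij}+l))}{\Delta(b^2(l-p_{ij}))}.$$

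The integer powers of $b$ cancel. Since $r_{ij}-p_{ij}=n_i-n_j$ and $n_1=\kappa-M$, the remaining power is $b^{2b^2E}$, with

$$E=\frac{M(M-1)}2-M\kappa+\sum_{j\ge2}\frac{n_j(n_j+1)}2+\sum_{i<j}n_j(1+n_i)=\sum_j(j-1)n_j .$$

This cancels the prefactor of (3.2), and leaves (3.3).
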